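\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\M{\mathcal{M}}
\newcommand\supp{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{From Sobolev to Riesz by finite propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35, 42B20, 46E35}
\keywords{Riesz transform, Sobolev inequalities, wave equation}

\begin{abstract}
Coulhon and Sikora proved that, under two-sided $n$-dimensional Gaussian heat kernel bounds, the Riesz transform is bounded on $L^p$ for $p$ in an interval above $2$ if and only if the gradient satisfies a Sobolev inequality in that interval. We give a short direct proof, which needs neither the Auscher--Coulhon--Duong--Hofmann criterion nor any good-$\lambda$ inequality.
\end{abstract}

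\maketitle
\tableofcontents

\section{Introduction}

This note returns to \cite{CS}, where the $L^p$ boundedness of the Riesz transform for $p>2$ is characterized by an estimate from $L^q$ to $L^p$, with $q<p$. The proof there is a reduction to the main theorem of \cite{ACDH}, which carries the difficulty. Our aim is a proof that does without that theorem or any substitute for it.

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold, with distance $d$, measure $\mu$ and gradient $\nabla$. We write $\Delta$ for the non-negative Laplace--Beltrami operator, $p_t(x,y)$ for the kernel of $e^{-t\Delta}$, and $A=\Delta^{1/2}$. Thus $\|\nabla u\|_2=\|Au\|_2$ on the domain $W^{1,2}(M)$ of $A$. Functions are real-valued, and $p'=p/(p-1)$.

Balls are open, $V(x,r)=\mu(B(x,r))$, and $aB(x,r)=B(x,ar)$. The mean of $g$ on a ball $B$ is $g_B$. For a function or a vector field $g$, set
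$$[g]_{s,B}=\Big(\frac1{\mu(B)}\int_B|g|^s\,d\mu\Big)^{1/s},\qquad \M g(x)=\sup_{B\ni x}\,[g]_{1,B}.$$

The standing assumption is that, for some $n,c,C>0$ and all $x,y\in M$, $t>0$,
$$ct^{-n/2}e^{-d^2(x,y)/ct}\le p_t(x,y)\le Ct^{-n/2}e^{-d^2(x,y)/Ct}.\leqno{(LY_n)}$$
The two properties to be compared are the Riesz inequality
$$\|\nabla v\|_p\le C\|\Delta^{1/2}v\|_p,\quad\forall\,v\in C_0^\infty(M),\leqno{(R_p)}$$
and, for $1<q<p<\infty$, the Sobolev inequality
$$\|\nabla v\|_p\le C\|\Delta^{\frac n2\left(\frac1q-\frac1p\right)+\frac12}v\|_q,\quad\forall\,v\in C_0^\infty(M).\leqno{(S_{p,q})}$$

The theorem of Coulhon and Sikora \cite[Theorem 4.1]{CS}, restated as Theorem \ref{main} below, says that $(R_p)$ holds for all $p\in(2,p_0)$ exactly when each such $p$ admits a $q$ for which $(S_{p,q})$ holds. They derive it from the following case of \cite[Theorem 1.3 and Proposition 1.10]{ACDH}, which we quote for comparison only.

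\begin{theorem}\label{old}
Assume $(LY_n)$ and let $2<p_0\le\infty$. Then $(R_p)$ holds for all $p\in(2,p_0)$ if and only if, for all such $p$,
$$\|\nabla p_t(\cdot,y)\|_p\le C_p\,t^{-\frac12-\frac n{2p'}},\quad\forall\,t>0,\ y\in M.$$
\end{theorem}

The proof in \cite{ACDH} uses a sharp maximal function adapted to the semigroup, a good-$\lambda$ inequality for it, and off-diagonal gradient estimates summed over annuli. A second route \cite{Sh,AC,CJKS} goes through reverse H\"older inequalities for harmonic functions, the Hodge projector, and the reverse Riesz inequality below $2$. The argument of \cite{BF} combines harmonic replacement with the extrapolation theorem of \cite{ACDH}. The recent papers \cite{CDLY} and \cite{He} work under different hypotheses, namely a pointwise domination of $|\nabla e^{-t\Delta}v|^2$ and a control of the Ricci curvature.

Two observations allow us to skip all these steps. First, one can build $A^{-1}$ from functions of $A$ that move supports by a bounded amount. Then $(S_{p,q})$ is applied only to functions supported in a ball, and there are no tails to sum. Second, it is enough to estimate the Riesz transform on balls where the datum \emph{vanishes}. Indeed, for a weak type bound on the \emph{adjoint}, one only tests against functions vanishing on the exceptional set, and one Whitney covering of that set suffices.

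Several ideas are borrowed. Finite propagation was applied to Riesz transforms by Sikora \cite{Si}. The splitting in Lemma \ref{local} is modelled on that of \cite{ACDH} and on the reproducing formula for harmonic functions in \cite{CJKS}. The inequality in that lemma has the form required by Shen's criterion \cite{Sh}, which Shen proves by a good-$\lambda$ argument and applies to the Hodge projector. Here it is verified for the Riesz transform itself, and Lemma \ref{weak} replaces the criterion by an argument of classical Calder\'on--Zygmund type. The easy half of Theorem \ref{main} follows \cite{CS}.

We use textbook tools: the spectral theorem, interior elliptic regularity, and the Vitali, Hardy--Littlewood and Marcinkiewicz theorems on doubling spaces. Beyond these we quote two classical facts. The first is that $(LY_n)$ implies the Poincar\'e inequality
$$[u-u_B]_{2,B}\le Cr\,[\nabla u]_{2,B}\leqno{(P)}$$
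for all $u\in W^{1,2}(M)$ and all balls $B$ of radius $r$; see \cite[Chapter 5]{Sal}. The second is that waves on a complete manifold travel at speed at most one \cite{CGT,Si}: for $g\in L^2$ and $s\in\mathbb R$,
$$\supp\,\cos(sA)g\subset\{x: d(x,\supp g)\le|s|\}.\leqno{(F)}$$

Section \ref{loc} turns $(S_{p,q})$ into a gradient bound on balls. Section \ref{riesz} proves the theorem and closes with remarks on the limit case $p=\infty$.

\section{Sobolev inequalities imply local gradient bounds}\label{loc}

We begin with three standard computations. First, $(LY_n)$ gives
\begin{equation}\label{vol}
V(x,r)\simeq r^n.
\end{equation}
For the upper bound, integrate the lower estimate of $p_{r^2}(x,\cdot)$ over $B(x,r)$ and use $\int p_t(x,y)\,d\mu(y)\le1$. For the lower bound, take $K$ large in
$$c'r^{-n}\le p_{2r^2}(x,x)=\int_M p_{r^2}(x,y)^2\,d\mu(y)\le C^2r^{-2n}V(x,Kr)+Cr^{-n}e^{-K^2/C}.$$

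Second, if $k$ is an integer, $0<\beta<k$, $1\le q\le\infty$ and $v\in C_0^\infty(M)$, then
\begin{equation}\label{mom}
\|\Delta^\beta v\|_q\le Ct^{-2\beta}\big(\|v\|_q+\|(t^2\Delta)^kv\|_q\big),\quad\forall\,t>0.
\end{equation}
Indeed, $\Delta^\beta v=c_{\beta,k}\int_0^\infty(I-e^{-s\Delta})^kv\,s^{-\beta-1}\,ds$. By contractivity of the semigroup, the $L^q$ norm of $(I-e^{-s\Delta})^kv$ is at most $s^k\|\Delta^kv\|_q$ and at most $2^k\|v\|_q$. Split the integral at $s=t^2$.

Third, let $\Psi$ be an even Schwartz function with $\supp\widehat\Psi\subset[-a,a]$. By $(F)$, the operator
$$\Psi(tA)=\frac1{2\pi}\int_{-a}^a\widehat\Psi(s)\cos(stA)\,ds$$
moves supports by at most $at$. Call $\Psi$ \emph{admissible} if one can take $a=1$. If $\Psi$ is admissible, $B$ has radius $t$, and $\chi\in C_0^\infty(M)$ is constant on $2B$, then
\begin{equation}\label{const}
\Psi(tA)\chi=\Psi(0)\chi\quad\text{on }B.
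\end{equation}
This is because $\chi-\cos(sA)\chi=\int_0^s(s-\sigma)\cos(\sigma A)\Delta\chi\,d\sigma$ vanishes on $B$ for $|s|\le t$, by $(F)$.

The next statement is the only place where the Sobolev inequality is used.

\begin{proposition}\label{bern}
Assume $(LY_n)$ and $(S_{p,q})$. Let $\beta=\frac n2(\frac1q-\frac1p)+\frac12$, fix an integer $k>\beta+\frac n4$, and set $N(\Psi)=\sup_\lambda(1+\lambda^2)^{3k}|\Psi(\lambda)|$. There is $C$ such that
$$[\nabla\Psi(tA)g]_{p,B}\le C\,N(\Psi)\,t^{-1}[g]_{1,2B}$$
for all admissible $\Psi$, all $g\in L^2$, and all balls $B$ of radius $t$.
\end{proposition}

\begin{proof}
The values of $v=\Psi(tA)g$ on $B$ depend only on those of $g$ on $2B$, so we may assume that $g=0$ outside $2B$. Then $v$ is supported in $\overline{3B}$. It lies in the domain of every power of $\Delta$, so it is smooth. Hence $v\in C_0^\infty(M)$.

Consider
$$J=(I+t^2\Delta)^{-k}=\frac1{\Gamma(k)}\int_0^\infty s^{k-1}e^{-s}e^{-st^2\Delta}\,ds.$$
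Since $\|e^{-s\Delta}\|_{2\to\infty}=\sup_xp_{2s}(x,x)^{1/2}\le Cs^{-n/4}$ and $k>n/4$, we have $\|J\|_{1\to2}=\|J\|_{2\to\infty}\le Ct^{-n/2}$. For $0\le j\le k$,
$$(t^2\Delta)^jv=J\,\big((t^2\Delta)^j(I+t^2\Delta)^{2k}\Psi(tA)\big)\,Jg,$$
and the middle factor has norm at most $N(\Psi)$ on $L^2$. With $L=N(\Psi)[g]_{1,2B}$, this gives
\begin{equation}\label{sup}
\|(t^2\Delta)^jv\|_\infty\le CN(\Psi)t^{-n}\|g\|_1\le CL.
\end{equation}
These functions are supported in $\overline{3B}$, so their $L^q$ norms are at most $CLt^{n/q}$. By $(S_{p,q})$ and \eqref{mom},
$$\|\nabla v\|_p\le C\|\Delta^\beta v\|_q\le CL\,t^{\frac nq-2\beta}=CL\,t^{\frac np-1}.$$
It remains to divide by $\mu(B)^{1/p}\simeq t^{n/p}$.
\end{proof}

\section{The Riesz transform}\label{riesz}

\begin{theorem}\label{main}
Let $n>0$, let $M$ satisfy $(LY_n)$, and let $2<p_0\le\infty$. The following are equivalent:

$i)$ for every $p\in(2,p_0)$, $(S_{p,q})$ holds for some $q\in(1,p)$;

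$ii)$ $(R_p)$ holds for every $p\in(2,p_0)$.

\noindent More precisely, for $2<p<\infty$, any one inequality $(S_{p,q})$ implies $(R_s)$ for all $s\in(2,p)$, and $(R_p)$ implies $(S_{p,q})$ for all $q\in(1,p)$.
\end{theorem}

The proof rests on two lemmas. In both, $(LY_n)$ and $(S_{p,q})$ are assumed for a fixed pair with $p>2$.

Choose an integer $m>n/(2p)$ and an admissible function $\Phi$ such that
\begin{equation}\label{phi}
\supp\widehat\Phi\subset[-\tfrac12,\tfrac12],\qquad 0\le\Phi\le1,\qquad 1-\Phi(\lambda)\le C\lambda^{2m}.
\end{equation}
For instance, take $\Phi=1-(1-\widehat\eta^{\,2})^m$, where $\eta\ge0$ is smooth, even, of integral $1$, and supported in $[-\frac1{4m},\frac1{4m}]$. The function $F(\lambda)=\int_0^\lambda\Phi$ increases to a limit $\kappa\in(0,\infty)$ as $\lambda\to\infty$.

For $\tau>0$ and $f\in L^2$, define the truncated Riesz transform
$$Tf=T_\tau f=\nabla u,\qquad u=\int_0^\tau\Phi(tA)f\,dt.$$
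Since $Au=F(\tau A)f$, we have $u\in W^{1,2}(M)$ and
\begin{equation}\label{two}
\|Tf\|_2\le\kappa\|f\|_2.
\end{equation}
No constant below depends on $\tau$.

\begin{lemma}\label{local}
If $B$ is a ball and $f\in L^2$ vanishes on $2B$, then
$$[Tf]_{p,B}\le C[Tf]_{2,2B}+C\inf_B\M f.$$
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$. Write
$$u=\Phi(rA)u+\int_0^\tau\Psi_t(tA)f\,dt,\qquad\Psi_t(\lambda)=\big(1-\Phi(r\lambda/t)\big)\Phi(\lambda).$$

For the first term, take $\chi\in C_0^\infty(M)$ equal to the constant $u_{2B}$ on $2B$. By \eqref{const}, Proposition \ref{bern} and $(P)$,
$$[\nabla\Phi(rA)u]_{p,B}=[\nabla\Phi(rA)(u-\chi)]_{p,B}\le\frac Cr[u-u_{2B}]_{1,2B}\le C[Tf]_{2,2B}.$$

In the second term, $\Psi_t(tA)=(I-\Phi(rA))\Phi(tA)$ moves supports by at most $(r+t)/2$. For $t\le r$, the integrand therefore vanishes on $B$. For $t>r$, the function $\Psi_t$ is admissible, and $N(\Psi_t)\le C(r/t)^{2m}$ by \eqref{phi}. Proposition \ref{bern} on the larger ball $B_t=\frac trB$ gives
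$$[\nabla\Psi_t(tA)f]_{p,B}\le C\Big(\frac tr\Big)^{\frac np}[\nabla\Psi_t(tA)f]_{p,B_t}\le\frac Ct\Big(\frac rt\Big)^{2m-\frac np}\inf_B\M f.$$
For $t\ge r$ the integrand is continuous in $t$ with values in $W^{1,2}(M)$, so the gradient may be taken under the integral. Since $2m>n/p$, integration over $t>r$ bounds the contribution of the second term by $C\inf_B\M f$.
\end{proof}

Let $T^*$ be the $L^2$ adjoint of $T$. It maps vector fields to functions.

\begin{lemma}\label{weak}
For every vector field $\omega\in L^2\cap L^{p'}$ and every $\alpha>0$,
$$\mu\{|T^*\omega|>\alpha\}\le C\alpha^{-p'}\|\omega\|_{p'}^{p'}.$$
\end{lemma}

\begin{proof}
By homogeneity, take $\alpha=1$. Set
$$E=\|\omega\|_{p'}^{p'},\qquad\Omega=\{\M(|\omega|^{p'})>1\},\qquad f={\bf 1}_{M\setminus\Omega}\,T^*\omega.$$
The set $\Omega$ is open, and $\mu(\Omega)\le CE$. By Chebyshev's inequality, it is enough to show that $\|f\|_2^2\le CE$. We start from
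\begin{equation}\label{dual}
\|f\|_2^2=(T^*\omega,f)\le\int_M|\omega|\,|Tf|\,d\mu.
\end{equation}

Almost everywhere outside $\Omega$ we have $|\omega|\le1$, hence $|\omega|^2\le|\omega|^{p'}$. By \eqref{two}, the integral over $M\setminus\Omega$ is at most $\kappa E^{1/2}\|f\|_2$.

Next take a Whitney covering of $\Omega$. This is a countable family of balls $B_i$ covering $\Omega$, such that the balls $2B_i$ lie in $\Omega$ and have bounded overlap, and each $5B_i$ meets $M\setminus\Omega$. (To obtain it, let $\rho=d(\cdot,M\setminus\Omega)$, which is bounded by \eqref{vol}. Vitali's lemma gives disjoint balls $B(x_i,\rho(x_i)/20)$ such that the balls $B_i=B(x_i,\rho(x_i)/4)$ cover $\Omega$. If $y\in2B_i$, then $\rho(x_i)\simeq\rho(y)$, so \eqref{vol} bounds the overlap.)

Since $5B_i$ meets $M\setminus\Omega$, we have $[\omega]_{p',B_i}\le C$. Since $f$ vanishes on $2B_i$, Lemma \ref{local} gives $[Tf]_{p,B_i}\le C[H]_{2,2B_i}$, where $H=|Tf|+\M f$. The H\"older and Cauchy--Schwarz inequalities now yield
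\begin{align*}
\int_\Omega|\omega|\,|Tf|\,d\mu&\le\sum_i\mu(B_i)\,[\omega]_{p',B_i}[Tf]_{p,B_i}\\
&\le C\sum_i\mu(B_i)^{1/2}\|H\|_{L^2(2B_i)}\le C\mu(\Omega)^{1/2}\|H\|_2.
\end{align*}
By \eqref{two} and the maximal theorem, $\|H\|_2\le C\|f\|_2$. Thus \eqref{dual} gives $\|f\|_2^2\le CE^{1/2}\|f\|_2$. As $f\in L^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(S_{p,q})$ and let $2<s<p$. Marcinkiewicz interpolation between Lemma \ref{weak} and \eqref{two} bounds $T_\tau^*$ on $L^{s'}$. By duality,
$$\|T_\tau f\|_s\le C\|f\|_s,\quad\forall\,f\in L^2\cap L^s,\ \tau>0.$$
Let $v\in C_0^\infty(M)$ and take $f=Av$, which lies in $L^2\cap L^s$ by \eqref{mom}. Then $T_\tau f=\nabla F(\tau A)v$, and the spectral theorem gives
$$\|T_\tau f-\kappa\nabla v\|_2=\|(F(\tau A)-\kappa)Av\|_2\longrightarrow0\quad\text{as }\tau\to\infty.$$
Fatou's lemma along a subsequence gives $(R_s)$. Since every $s\in(2,p_0)$ lies below some $p<p_0$, this shows that $i)$ implies $ii)$.

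Conversely, let $1<q<p<\infty$ and $\gamma=\frac n2(\frac1q-\frac1p)$. To pass from $(R_p)$ to $(S_{p,q})$, it suffices to prove that $\|Av\|_p\le C\|g\|_q$ for $v\in C_0^\infty(M)$, where $g=\Delta^{\gamma+1/2}v$. This is Varopoulos's inequality \cite{V}, and we include Hedberg's argument \cite{Hed} for it. The Gaussian upper bound and \eqref{vol} give
$$|e^{-t\Delta}g|\le C\min\big(\M g,\ t^{-n/(2q)}\|g\|_q\big).$$
Hence, almost everywhere and for all $a>0$,
$$|Av|\le\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}|e^{-t\Delta}g|\,dt\le C\big(a^\gamma\M g+a^{-n/(2p)}\|g\|_q\big).$$
Optimizing in $a$ gives $|Av|\le C(\M g)^{q/p}\|g\|_q^{1-q/p}$. The maximal theorem on $L^q$ finishes the proof.
\end{proof}

{\bf Remarks:}

-In the last step of Proposition \ref{bern}, one may use $\|\nabla v\|_p^2\le C\|v\|_p\|\Delta v\|_p$ instead of $(S_{p,q})$, because of \eqref{sup}. By \cite[Proposition 3.6]{CS}, this inequality is equivalent to $\|\nabla e^{-t\Delta}\|_{p\to p}\le Ct^{-1/2}$. So the argument also proves \cite[Theorem 1.2]{ACDH} for manifolds satisfying $(LY_n)$.

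-The limit case studied in \cite{CS} is the inequality
$$\|\nabla v\|_\infty\le C\|v\|_q^{1-\theta}\|\Delta^{\alpha/2}v\|_q^\theta,\qquad\alpha\theta=1+\frac nq,\quad0<\theta<1.$$
Under $(LY_n)$, and with $k>\frac\alpha2+\frac n4$, it gives Proposition \ref{bern} for $p=\infty$, by \eqref{sup} and \eqref{mom}. Both lemmas then hold with $p=\infty$, $p'=1$ and the same proofs. Thus $T^*$ is of weak type $(1,1)$, and $(R_s)$ holds for $2<s<\infty$. This can replace the appeal to \cite{ACDH} for $s>2$ in \cite[Corollary 4.3]{CS}. There $(LY_n)$ is supplied by \cite[Theorem 4.2]{CS}, a separate result which we have not reproved.

\end{document}
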